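# The classification of non-steady locally homogeneous Lorentzian gradient Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify non-steady locally homogeneous Lorentzian gradient Ricci solitons in every dimension. The shrinking ones are rigid. The non-rigid expanding ones of dimension $n+2$ correspond bijectively, by an explicit construction, to the non-trivial Riemannian solvsolitons of dimension $n$. They exist exactly in dimensions at least five, and they are geodesically incomplete. This extends the rigidity theorem of Brozos-Vázquez, García-Río, Gavino-Fernández and Gilkey for dimensions at most four, and corrects their description of the Ricci spectrum. We also complete their list of three-dimensional steady solitons.

## 1. Introduction

Manifolds are connected and are not assumed complete. We write $\rho$, $\operatorname{Ric}$ and $\tau$ for the Ricci tensor, Ricci operator and scalar curvature. A *gradient Ricci soliton* is a pseudo-Riemannian manifold $(M,g)$ with a function $f$ such that
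$$\operatorname{Hess}f+\rho=\lambda g,\qquad \lambda\in\mathbb R. \tag{1}$$
It is *shrinking*, *steady* or *expanding* if $\lambda>0$, $\lambda=0$ or $\lambda<0$. An *isomorphism* is an isometry that matches the potentials up to an additive constant.

A soliton is *rigid* if it is locally isomorphic to $E\times\mathbb R^k_\nu$, where $\rho_E=\lambda g_E$ and $f=\frac\lambda2\langle y,y\rangle$ for $y$ in the pseudo-Euclidean factor $\mathbb R^k_\nu$. Either factor may be a point.

A manifold is *locally homogeneous* if its local isometries act transitively. Its local Killing fields then span every tangent space. We call a tensor *invariant* if all local Killing fields preserve it.

### Previous results

Petersen and Wylie [PW] proved that homogeneous Riemannian gradient Ricci solitons are rigid. For the locally homogeneous version see [KP, Theorem A.1].

In Lorentzian signature, Brozos-Vázquez, García-Río, Gavino-Fernández and Gilkey [BGGG, Theorem 5] showed that non-steady locally homogeneous gradient Ricci solitons of **dimension at most four** are rigid. In higher dimensions they obtain rigidity under extra hypotheses, such as local symmetry. They also assert that the Ricci eigenvalues always lie in $\{0,\lambda\}$ [BGGG, Theorems 3 and 4(3)].

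The later classifications of left-invariant and algebraic Lorentzian Ricci solitons in [FGV, GRV] concern dimension four. I know of no earlier work that decides the rigidity question in any dimension above four.

### New results

Let $\lambda<0$. A *$\lambda$-solvsoliton* [L] is a simply connected solvable Lie group $S$ with a left-invariant Riemannian metric $h$ such that
$$A=I-\lambda^{-1}\operatorname{Ric}_h$$
is a derivation of its Lie algebra. We call it *trivial* if it is isometric to $E\times\mathbb R^k$ with $\rho_E=\lambda h_E$. Define
$$M_S=\{(u,v)\in\mathbb R^2:u>0\}\times S,\qquad g=2\,du\,dv+h(u^A\cdot\,,u^A\cdot),\qquad f=\lambda uv, \tag{2}$$
where $u^A=e^{(\log u)A}$.

**Theorem A.** *Let $(M,g,f)$ be a non-steady locally homogeneous Lorentzian gradient Ricci soliton of dimension $n+2\ge3$.*

1. *If $\lambda>0$, it is rigid.*
2. *If $\lambda<0$, it is either rigid or locally isomorphic to $M_S$ for a non-trivial $n$-dimensional $\lambda$-solvsoliton $S$.*

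*Conversely, for every non-trivial $\lambda$-solvsoliton $S$, the space $M_S$ is a homogeneous, non-rigid, expanding gradient Ricci soliton. Two such spaces $M_S$, $M_{S'}$ are locally isometric if and only if $S$ and $S'$ are isometric, and in that case they are isomorphic.*

**Corollary B.** *Non-rigid non-steady locally homogeneous Lorentzian gradient Ricci solitons exist in dimension $m$ if and only if $m\ge5$. For every $m\geq5$ and every $\lambda<0$ there is a continuum of them, pairwise not locally isometric.*

The simplest example is
$$g=2\,du\,dv+dt^2+u^2\left(e^{2t}dx^2+e^{-2t}dy^2\right),\qquad f=-2uv .$$
Here $\rho=-2\,dt^2$ and $\lambda=-2$. It is not rigid, since its Ricci tensor has rank one. Section 5 lists all five-dimensional examples. They show that the assertion about Ricci eigenvalues in [BGGG] is false, and we locate the error there.

The proof of Theorem A rests on two further results.

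**Theorem C.** *In any signature, a non-steady locally homogeneous gradient Ricci soliton is rigid if and only if the metric is non-degenerate on the space of germs of parallel vector fields at a point. In particular, it is rigid if it is geodesically complete or if $f$ has a critical point.*

**Theorem D.** *Let $(N,h)$ be a locally homogeneous Riemannian manifold with a vector field $Y$ such that*
$$\rho_h+\tfrac\lambda2\mathcal L_Yh=\lambda h,\qquad\lambda\ne0. \tag{3}$$

1. *If $\lambda>0$, then $N$ is locally isometric to $E\times\mathbb R^k$ with $\rho_E=\lambda h_E$.*
2. *If $\lambda<0$, then $N$ is locally isometric to a $\lambda$-solvsoliton.*

For complete $N$, Theorem D is known. Part 1 follows from [N] and [PW]. Part 2 is the following consequence of the Alekseevskii conjecture, and it is the one deep result that we import.

**Theorem (Böhm–Lafuente [BL23, §1]; for the algebraic form see [J] and the introduction of [BL22]).** *A homogeneous Riemannian manifold satisfying (3) with $\lambda<0$ is isometric to a $\lambda$-solvsoliton.*

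We need the local version because a locally homogeneous space need not be locally isometric to a complete one. Also, $Y$ is not assumed to be a gradient. A related globalization result, for the expanding limits of homogeneous Ricci flows, appears in [BL18].

Our last result concerns the other main theorem of [BGGG].

**Theorem E.** *Up to local isomorphism, the non-flat steady locally homogeneous Lorentzian gradient Ricci solitons of dimension three are:*

1. $g=2\,du\,dv+dx^2+a(u)x^2du^2$ *and* $f=f(u)$ *with* $f''=a$, *where* $a=\pm1$ *or* $a=k/u^2$ *with* $k\neq0$;
2. $g=2\,du\,dv+dx^2\pm e^{bx}du^2$ *and* $f=bx+ku$, *where* $b\ne0$ *and* $k\in\mathbb R$;
3. $g=dx^2+e^{cx}\big(2\cos(cx)\,dy\,dz+\sin(cx)(dy^2-dz^2)\big)$ *and* $f=cx$, *where* $c>0$.

The first two families are the strict Walker geometries studied in [GGN, BGGG]. The third has Ricci eigenvalues $0$ and $-\frac{c^2}2(1\pm i)$, and is missing from the classification in [BGGG]. Similar left-invariant solitons occur in dimension four in [FGV], so the contribution of Theorem E is the complete list rather than this metric. We do not classify steady solitons in higher dimensions.

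## 2. Parallel vector fields: proof of Theorem C

Let $(M,g,f)$ be a locally homogeneous gradient Ricci soliton of any signature, and put $\xi=\nabla f$. The standard identity $d\tau=2\rho(\xi,\cdot)$ gives $\operatorname{Ric}\xi=0$. By (1), $g(\xi,\xi)-2\lambda f$ is then constant. In Sections 2–5 we assume $\lambda\neq0$ and normalize $f$ so that
$$g(\xi,\xi)=2\lambda f. \tag{4}$$

By local homogeneity, the spaces of germs of Killing fields and of parallel fields have constant dimension. These germs therefore form locally constant sheaves. After passing to the universal cover, every germ extends to $M$.

Let $\mathfrak g$ be the Killing algebra and $P\subset\mathfrak g$ the space of parallel fields. Put
$$\mathfrak g_0=\{X\in\mathfrak g:Xf=0\},\qquad P_0=\{U\in P:g(U,P)=0\}.$$
Killing fields preserve $g$ and $\nabla$, so $P$ and $P_0$ are ideals of $\mathfrak g$. The next lemma builds on the Killing field argument of [PW] and [BGGG].

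**Lemma 1.**

(a) $\nabla(Uf)=\lambda U$ *for all* $U\in P$.

(b) $\mathfrak g=\mathfrak g_0+P$.

(c) *If there is a point $p$ with $(Uf)(p)=0$ for all $U\in P_0$, then $P_0=0$.*

*Proof.* (a) A parallel field satisfies $\operatorname{Ric}U=0$. Hence $\nabla(Uf)=\nabla_U\xi=\lambda U$.

(b) For $X\in\mathfrak g$, equation (1) gives $\operatorname{Hess}(Xf)=\mathcal L_X\operatorname{Hess}f=0$. So $U=\lambda^{-1}\nabla(Xf)$ is parallel. By (a), the Killing field $X'=X-U$ satisfies $[X',\xi]=\nabla(X'f)=0$. Applying $X'$ to (4) gives $X'f=0$.

(c) Let $U\in P_0$ and $X\in\mathfrak g_0$. Then $\lambda g(X,U)=X(Uf)=[X,U]f$, which vanishes at $p$ because $[X,U]\in P_0$. Also $g(P,U)=0$. By (b), $U(p)$ is orthogonal to all of $T_pM$, so $U=0$. ∎

*Proof of Theorem C.* If the soliton is rigid near a point, then $P$ consists of the constant fields on $\mathbb R^k_\nu$, because $\operatorname{Ric}$ annihilates $P$. Thus $P_0=0$.

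Suppose conversely that $P_0=0$. Then locally $M=E\times\mathbb R^k_\nu$, where $P$ is the space of constant fields on the second factor. By Lemma 1(a), after a translation of $y$ we have $f=f_E+\frac\lambda2\langle y,y\rangle$, with $f_E$ a function on $E$.

Now $(E,g_E,f_E)$ satisfies (1). It is locally homogeneous, since the tangential part of a Killing field along a slice $E\times\{y\}$ is Killing. It has no non-zero local parallel field. By Lemma 1(b), all its Killing fields annihilate $f_E$. So $f_E$ is constant and the soliton is rigid.

If $f$ has a critical point, Lemma 1(c) gives $P_0=0$. If $M$ is geodesically complete, take any point $p$ and put $\gamma(s)=\exp_p(-s\,\xi(p)/\lambda)$. By Lemma 1(a),
$$(Uf)(\gamma(s))=(1-s)(Uf)(p)\qquad\text{for all }U\in P.$$
So Lemma 1(c) applies at $\gamma(1)$. ∎

## 3. Null suspensions

### 3.1. Curvature

Let $h_u$, $u>0$, be a family of metrics on an $n$-manifold $N$. Put
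$$g=2\,du\,dv+h_u,\qquad B=\tfrac12h_u^{-1}\partial_uh_u .$$
The field $\partial_v$ is parallel. For vector fields $X,Z$ on $N$,
$$\nabla_{\partial_u}\partial_u=0,\qquad\nabla_{\partial_u}X=\nabla_X\partial_u=BX,\qquad\nabla_XZ=\nabla^{h_u}_XZ-h_u(BX,Z)\,\partial_v. \tag{5}$$
Thus, modulo $\partial_v$ and for $W$ tangent to $N$,
$$\begin{aligned}R(X,Z)W&=R^{h_u}(X,Z)W,\\ R(X,Z)\partial_u&=(\nabla^{h_u}_XB)Z-(\nabla^{h_u}_ZB)X,\\ R(X,\partial_u)\partial_u&=-(\partial_uB+B^2)X .\end{aligned}$$
Since $\partial_v$ is parallel, only directions tangent to $N$ contribute to the Ricci trace. Hence $\rho(\partial_v,\cdot)=0$ and
$$\begin{aligned}\rho(X,Z)&=\rho_{h_u}(X,Z),\\ \rho(\partial_u,X)&=(\operatorname{div}B)(X)-X(\operatorname{tr}B),\\ \rho(\partial_u,\partial_u)&=-\partial_u\operatorname{tr}B-\operatorname{tr}B^2.\end{aligned} \tag{6}$$

Take $f=\lambda uv$ and put $A_u=uB$. Then $\xi=\lambda(u\partial_u+v\partial_v)$, so
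$$\operatorname{Hess}f=\tfrac12\mathcal L_\xi g=\lambda\big(2\,du\,dv+h_u(A_u\cdot,\cdot)\big).$$
Therefore (1) is equivalent to the system
$$\operatorname{Ric}_{h_u}=\lambda(I-A_u),\qquad \operatorname{div}A_u=d_N\operatorname{tr}A_u,\qquad u\,\partial_u\operatorname{tr}A_u=\operatorname{tr}A_u-\operatorname{tr}A_u^2 . \tag{7}$$
The first equation is a normalized Ricci flow in the time $\log u$. Metrics $2\,du\,dv+h_u$ in which $h_u$ follows a renormalization group flow were used in string theory by Tseytlin [T].

### 3.2. Construction

**Lemma 2.** *Let $(N,h)$ be locally homogeneous and let $Y$ satisfy (3). Let $\psi_t$ be the local flow of $Y$, and put $A=I-\lambda^{-1}\operatorname{Ric}_h$.*

(a) $\operatorname{tr}A$ *is constant,* $\operatorname{div}A=0$, *and* $\operatorname{tr}A^2=\operatorname{tr}A$.

(b) *The map $DX=[X,Y]$ is a derivation of the Killing algebra of $h$, and $\psi_{t*}X=e^{tD}X$.*

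(c) *The family $\psi_t^*h$ does not depend on the choice of $Y$ satisfying (3).*

*Proof.* Equation (3) says that $\mathcal L_Yh=2h(A\cdot,\cdot)$.

(a) The first two claims follow from the constancy of $\tau_h$ and the contracted Bianchi identity. The scalar curvature of $\psi_t^*h$ does not depend on $t$. With $\dot h=2h(A\cdot,\cdot)$, its first variation gives
$$0=-\Delta\operatorname{tr}\dot h+\operatorname{div}\operatorname{div}\dot h-\langle\rho_h,\dot h\rangle=-2\lambda\operatorname{tr}\big((I-A)A\big).$$

(b) For a Killing field $X$ we have $\mathcal L_{[X,Y]}h=\mathcal L_X\mathcal L_Yh=0$, since $A$ is invariant. The remaining claims follow from the Jacobi identity and $\frac d{dt}\psi_{t*}X=\psi_{t*}[X,Y]$.

(c) If $Y'$ is another choice, then $Y-Y'$ is Killing for $h$. By (b) it is Killing for every $\psi_t^*h$. Hence $\partial_t(\psi_t^*h)=\mathcal L_{Y'}(\psi_t^*h)$, so $\psi_t^*h$ is also the pull-back of $h$ by the flow of $Y'$. ∎

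We define the *null suspension* of $(N,h,\lambda)$ by
$$g=2\,du\,dv+\psi_{\log u}^*h,\qquad f=\lambda uv .$$
It is defined near $\{u=1\}$, and for all $u>0$ if $Y$ is complete. By Lemma 2(c) it does not depend on $Y$. Here $A_u=\psi_{\log u}^*A$, so Lemma 2(a) gives (7). Thus *every null suspension is a gradient Ricci soliton with constant $\lambda$.*

**Lemma 3.** *If $N=E\times\mathbb R^k$ with $\rho_E=\lambda h_E$, then its null suspension is rigid.*

*Proof.* Take $Y=\sum x_i\partial_{x_i}$ on $\mathbb R^k$. Then $g=2\,du\,dv+u^2|dx|^2+h_E$. In the coordinates $y=ux$ and $w=v-\frac12u|x|^2$,
$$g=2\,du\,dw+|dy|^2+h_E,\qquad f=\tfrac\lambda2(2uw+|y|^2).\qquad∎$$

### 3.3. Every non-rigid soliton is a null suspension

**Proposition 4.** *Near each point, a non-rigid non-steady locally homogeneous Lorentzian gradient Ricci soliton is isomorphic to an open subset of the null suspension of a locally homogeneous Riemannian solution of (3).*

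*Proof.* By Theorem C, $P_0\neq0$. It is totally null, so in Lorentzian signature $P_0=\mathbb RU$ for a parallel null field $U$. Put $u=\lambda^{-1}Uf$. By Lemma 1, $\nabla u=U$ and $u$ vanishes nowhere. Scale $U$ so that $u(p)=1$ at the given point $p$.

*Coordinates.* Put $v=f/(\lambda u)$ and $V=\nabla v$. Since $Uu=0$, we have $g(U,V)=Uv=1$. Substituting $\xi=\lambda(vU+uV)$ in (4) gives $g(V,V)=0$. As $U$ is Killing, $[U,V]=\nabla(Uv)=0$.

Let $N$ be a small neighbourhood of $p$ in $\{u=1,\ v=v(p)\}$. The commuting flows of $U$ and $V$ give coordinates $(u,v,x)$, with $x\in N$, in which $\partial_v=U=\nabla u$ and $\partial_u=V=\nabla v$. Hence
$$g=2\,du\,dv+h_u,\qquad f=\lambda uv .$$
The metrics $h_u$ are Riemannian. They do not depend on $v$, because $U$ is Killing.

*Local homogeneity of $N$.* Define $c:\mathfrak g\to\mathbb R$ by $[X,U]=c(X)U$. Then
$$Xu=c(X)\,u\qquad\text{for all }X\in\mathfrak g. \tag{8}$$
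Indeed, for $X\in\mathfrak g_0$ this is the identity $X(Uf)=[X,U]f$, and for $X\in P$ both sides vanish.

Any vector tangent to $N$ is the value of some $X\in\mathfrak g$. By (8), this $X$ has $c(X)=0$, so $Xu\equiv0$. Thus $X=\beta\partial_v+X^\top$ with $X^\top$ tangent to $N$. On $TN$ we have $0=\mathcal L_Xg=\mathcal L_{X^\top}h_1$. So the Killing fields of $(N,h_1)$ span its tangent spaces.

*The field $Y$.* Since $du\ne0$, Lemma 1(b) and (8) give $X_0\in\mathfrak g_0$ with $c(X_0)=1$. From $X_0u=u$ and $X_0f=0$ we obtain
$$X_0=u\partial_u-v\partial_v-Y$$
with $Y$ tangent to the factor $N$. The relation $[X_0,U]=U$ shows that $Y$ is independent of $v$. The relation $[X_0,\xi]=\nabla(X_0f)=0$ then shows that $Y$ is independent of $u$.

Now $\mathcal L_{X_0}g=0$ reads $u\,\partial_uh_u=\mathcal L_Yh_u$. Hence $h_u=\psi_{\log u}^*h_1$, and the first equation of (7) at $u=1$ is exactly (3). ∎

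## 4. Locally homogeneous Riemannian solitons: proof of Theorem D

Fix $o\in N$ and replace $N$ by a small ball about $o$. Let $\mathfrak k$ be its Killing algebra and $\mathfrak h$ the isotropy algebra at $o$. After subtracting a Killing field we may assume $Y(o)=0$.

The derivation $D$ of Lemma 2 then satisfies $(DX)(o)=\nabla_{X(o)}Y$. So $D$ preserves $\mathfrak h$ and induces $\bar D=(\nabla Y)_o$ on $T_oN=\mathfrak k/\mathfrak h$. By (3), *the symmetric part of $\bar D$ is $A_o$.*

Let $G$ be the simply connected Lie group whose local action on $N$ is generated by $\mathfrak k$. Let $H$ be the connected subgroup with Lie algebra $\mathfrak h$. Let $\bar H$ be its closure, with Lie algebra $\bar{\mathfrak h}$. The automorphisms $\Phi_t$ of $G$ with differential $e^{tD}$ preserve $H$ and $\bar H$. For small $t$ and for $\sigma\in G$ near the identity, $\psi_t(\sigma\cdot o)=\Phi_t(\sigma)\cdot o$.

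The difficulty is that $H$ need not be closed. The idea of detecting this through the Ricci curvature goes back to Spiro [S].

### Step 1. The closure of the isotropy group

The group $\operatorname{Ad}(H)$ preserves the seminorm $|X(o)|$ on $\mathfrak k$ and the Euclidean norm given by
$$\|X\|^2=|X(o)|^2+|(\nabla X)_o|^2 .$$
By continuity, so does $\operatorname{Ad}(\bar H)$. In particular $\operatorname{Ad}(\bar H)$ is bounded and preserves $\mathfrak h$.

Thus $\mathfrak h$ is an ideal of $\bar{\mathfrak h}$, so $H$ acts trivially on $\bar{\mathfrak h}/\mathfrak h$. Then $\bar H$ also acts trivially, which gives $[\bar{\mathfrak h},\bar{\mathfrak h}]\subset\mathfrak h$.

The connected group $\bar H$ has a bi-invariant Riemannian metric. Hence $\bar H\cong C\times\mathbb R^l$ with $C$ compact [M, Lemma 7.5]. The projection of $H$ to $\mathbb R^l$ is a dense linear subspace, so it is all of $\mathbb R^l$. Let $T$ be the identity component of the centre of $C$, with Lie algebra $\mathfrak t$. The semisimple part of $\operatorname{Lie}(C)$ lies in $[\bar{\mathfrak h},\bar{\mathfrak h}]\subset\mathfrak h$, so $\bar{\mathfrak h}=\mathfrak h+\mathfrak t$.

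Each $\Phi_t$ preserves $C$, the unique maximal compact subgroup of $\bar H$, and hence preserves $T$. The automorphism group of a torus is discrete, so $\Phi_t$ is the identity on $T$. We have shown
$$\bar{\mathfrak h}=\mathfrak h+\mathfrak t,\qquad[\mathfrak t,\bar{\mathfrak h}]=0,\qquad D\mathfrak t=0. \tag{9}$$

Let $Z\in\mathfrak t$. The vector $Z(o)$ is fixed by the isotropy, so it extends to an invariant vector field $Z^*$ near $o$. For $X\in\mathfrak k$ we have, at $o$,
$$(\mathcal L_{Z^*}h)(X,X)=Z^*|X|^2=Z|X|^2=2h([Z,X],X)=0,$$
because $\operatorname{Ad}(\bar H)$ preserves $|X(o)|$. By invariance, *$Z^*$ is a Killing field of constant length.*

### Step 2. A complete quotient

Put $Q=G/\bar H$, with base point $q$. Give it the $G$-invariant metric $h_Q$ defined by the quotient norm on $\mathfrak k/\bar{\mathfrak h}$, viewed as a quotient of $T_oN$. Being homogeneous and Riemannian, $Q$ is complete.

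The map $\pi(\sigma\cdot o)=\sigma\bar H$ is a Riemannian submersion near $o$. Its vertical spaces are spanned by the fields $Z^*$. Killing fields of constant length have geodesic integral curves, so the fibres are totally geodesic.

The automorphisms $\Phi_t$ induce a global flow $\phi_t$ on $Q$ that fixes $q$. Its generator $Y_Q$ is $\pi$-related to $Y$. Since $\phi_t\circ\sigma=\Phi_t(\sigma)\circ\phi_t$, each $\phi_t^*h_Q$ is $G$-invariant. Hence so is $\mathcal L_{Y_Q}h_Q$.

### Step 3. The expanding case

We use Bochner's formula for a Killing field $X$:
$$\tfrac12\Delta|X|^2=|\nabla X|^2-\rho_h(X,X). \tag{10}$$
For $Z\in\mathfrak t$ it gives $\rho_h(Z^*,Z^*)\ge0$. On the other hand $\bar DZ(o)=0$ by (9), so $\rho_h(Z(o),Z(o))=\lambda|Z(o)|^2$.

If $\lambda<0$, it follows that $\mathfrak t\subset\mathfrak h$. Then $H=\bar H$ and $\pi$ is a local isometry. So $(Q,h_Q,Y_Q)$ satisfies (3) at $q$, and hence everywhere by invariance. The Böhm–Lafuente theorem now proves part 2 of Theorem D.

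From now on, let $\lambda>0$.

### Step 4. The flow expands large distances

For a horizontal vector $W$ we have $(\mathcal L_Yh)(W,W)=(\mathcal L_{Y_Q}h_Q)(\pi_*W,\pi_*W)$, as one sees by extending $W$ to a basic field. Since the fibres are totally geodesic, O'Neill's formula [Be, 9.36] gives $\rho_Q(\pi_*W,\pi_*W)\ge\rho_h(W,W)$. Therefore
$$\rho_Q+\tfrac\lambda2\mathcal L_{Y_Q}h_Q\ge\lambda h_Q \tag{11}$$
at $q$, and hence everywhere.

We now use the usual second variation argument for shrinking solitons (compare [CZ]). Let $r=d(q,\cdot)$, and let $\gamma:[0,\ell]\to Q$ be a minimizing unit speed geodesic starting at $q$. For every test function $\eta$ vanishing at the endpoints,
$$\int_0^\ell\eta^2\rho_Q(\dot\gamma,\dot\gamma)\le(\dim Q-1)\int_0^\ell\dot\eta^2 .$$
If $\ell\geq2$, take $\eta$ piecewise linear and equal to $1$ on $[1,\ell-1]$. Since $\rho_Q$ is bounded, we obtain a constant $r_0>0$ such that $\int_0^\ell\rho_Q(\dot\gamma,\dot\gamma)\le\lambda r_0$ for all such $\gamma$, of any length.

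Integrating (11) along $\gamma$ and using $Y_Q(q)=0$ gives $h_Q(Y_Q,\dot\gamma(\ell))\ge\ell-r_0$. By the first variation formula, the locally Lipschitz function $t\mapsto r(\phi_{-t}x)$ has upper right derivative at most $-(r(\phi_{-t}x)-r_0)$. Integrating, and replacing $x$ by $\phi_tx$, we get
$$r(\phi_tx)-r_0\ge e^t\,(r(x)-r_0)\qquad(x\in Q,\ t\ge0). \tag{12}$$

### Step 5. A gap in the spectrum of $D$

Write $\mathfrak k=\bigoplus_{a\in\mathbb R}\mathfrak k_a$, where $\mathfrak k_a$ is the real generalized eigenspace of $D$ for the eigenvalues with real part $a$. Then $[\mathfrak k_a,\mathfrak k_b]\subset\mathfrak k_{a+b}$.

The map $X\mapsto(\nabla X)_o$ embeds $\mathfrak h$ in $\mathfrak{so}(T_oN)$. Under this embedding $e^{tD}$ acts by conjugation with $(d\psi_t)_o$. It therefore preserves the positive definite form $-\operatorname{tr}\big((\nabla X)_o^2\big)$ on $\mathfrak h$. So $\mathfrak h\subset\mathfrak k_0$, and (9) gives $\bar{\mathfrak h}\subset\mathfrak k_0$.

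Let $\Gamma\subset G$ be the subgroup generated by the sets $\exp\mathfrak k_a$ with $a<1$.

**Claim 1.** *The orbit $\Gamma q$ and the group $\operatorname{Ad}(\Gamma)$ are bounded.*

Let $\sigma=\exp X_1\cdots\exp X_m$, with each $X_j$ in some $\mathfrak k_a$, $a<1$. For any $X\in\mathfrak k$, the curve $s\mapsto\exp(sX)q$ has constant speed at most $\|X\|$. Hence
$$r(\phi_t(\sigma q))=r(\Phi_t(\sigma)q)\le\sum_j\|e^{tD}X_j\|.$$
The right side, multiplied by $e^{-t}$, tends to $0$ as $t\to\infty$. By (12), $r(\sigma q)\le r_0$. Closed balls in $Q$ are compact, so $\Gamma\subset\Omega\bar H$ for some compact $\Omega\subset G$. Since $\operatorname{Ad}(\bar H)$ is bounded, the claim follows.

**Claim 2.** *If $a<1$ and $a\neq0$, then $\mathfrak k_a=0$.*

For $X\in\mathfrak k_a$, the map $\operatorname{ad}X$ is nilpotent because it shifts the grading. By Claim 1, $e^{s\operatorname{ad}X}$ is bounded in $s$. So $\operatorname{ad}X=0$.

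Thus $\exp\mathfrak k_a$ is a connected abelian group with a bounded orbit in $Q$. The closure of its image in $\operatorname{Isom}(Q)$ is therefore a torus. Conjugation by $\phi_t$ preserves this torus and defines a continuous one-parameter group of its automorphisms. Such a group is trivial.

Consequently $\exp(sX)$ and $\exp(se^{tD}X)$ act identically on $Q$ for all $s$ and $t$. This gives $e^{tD}X-X\in\bar{\mathfrak h}\cap\mathfrak k_a=0$. So $DX=0$. As $D$ is invertible on $\mathfrak k_a$, we get $X=0$, which proves the claim.

### Step 6. Splitting

Let $a_1,\dots,a_n$ be the real parts of the eigenvalues of $\bar D$. By Claim 2 they lie in $\{0\}\cup[1,\infty)$. Put $\bar D$ in triangular form in a unitary basis of $T_oN\otimes\mathbb C$, and let $\Theta$ be its strictly triangular part. Since $A_o=\frac12(\bar D+\bar D^*)$, Lemma 2(a) gives
$$0=\operatorname{tr}A_o^2-\operatorname{tr}A_o=\sum_ja_j(a_j-1)+\tfrac12|\Theta|^2 .$$
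Every term on the right is non-negative. So $\bar D$ is normal and each $a_j$ is $0$ or $1$.

It follows that $\mathfrak k=\mathfrak k_0\oplus\mathfrak k_1$, that $\mathfrak k_1$ is an abelian ideal, and that $A_o$ is the orthogonal projection onto $\mathfrak k_1(o)$. The distribution spanned by an ideal is invariant. So near $o$, $\operatorname{Ric}_h$ is $0$ on the distribution spanned by $\mathfrak k_1$ and is $\lambda I$ on its orthogonal complement.

By Claim 1, $\mathfrak k_1$ has an inner product for which $\operatorname{ad}\mathfrak k_0$ acts by skew maps. As $\mathfrak k_1$ is abelian, all of $\operatorname{ad}\mathfrak k$ acts by skew maps. Let $X_1,\dots,X_k$ be an orthonormal basis for this inner product. Then $\sum_j h(X_j,X_j)$ is annihilated by $\mathfrak k$, so it is constant. Summing (10) gives
$$\sum_j|\nabla X_j|^2=\sum_j\rho_h(X_j,X_j)=0 .$$
So the $X_j$ are parallel, and locally $N=E\times\mathbb R^k$ with $\rho_E=\lambda h_E$. This proves Theorem D. ∎

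## 5. The classification and its consequences

*Proof of Theorem A.* We first treat the spaces $M_S$.

*They are homogeneous solitons.* Let $S$ be a $\lambda$-solvsoliton, and let $\psi_t$ be the automorphism of $S$ with differential $e^{tA}$. Then $\psi_t^*h=h(e^{tA}\cdot,e^{tA}\cdot)$, so the generator of $\psi_t$ satisfies (3). Thus $M_S$ is the null suspension of $S$, and it is a gradient Ricci soliton. A transitive group of isometries is generated by the left translations of $S$, the translations in $v$, and the maps
$$(u,v,x)\mapsto(e^su,\ e^{-s}v,\ \psi_{-s}x).$$

*They are non-rigid when $S$ is non-trivial.* Suppose that $M_S$ is rigid. Then its Ricci operator is parallel, with eigenvalues in $\{0,\lambda\}$. By (5) and (6), the same holds for $S$. By de Rham's theorem, $S=E\times F$ with $\rho_E=\lambda h_E$ and $F$ homogeneous and Ricci-flat. Homogeneous Ricci-flat Riemannian manifolds are flat [AK]. So $S$ is trivial.

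*They determine $S$.* Let $S$ be non-trivial. By Theorem C, the space $P_0$ of $M_S$ is a null line. The parallel null field $\partial_v$ is orthogonal to $P_0$, so it spans $P_0$. The integral hypersurfaces of $P_0^\perp$ are therefore the level sets of $u$. Their quotients by $P_0$ carry the metrics $\psi_{\log u}^*h$, which are isometric to $h$.

Hence the local geometry of $M_S$ determines that of $S$. Locally isometric simply connected homogeneous Riemannian manifolds are isometric. Conversely, an isometry $S\to S'$ induces an isomorphism $M_S\to M_{S'}$ by Lemma 2(c).

*There are no others.* Let $(M,g,f)$ be non-rigid. By Theorem C it is not rigid near any point. By Proposition 4 it is locally the null suspension of a locally homogeneous Riemannian solution $N$ of (3).

If $\lambda>0$, Theorem D(1) and Lemma 3 give a contradiction. So $\lambda<0$, and $N$ is locally isometric to a $\lambda$-solvsoliton $S$ by Theorem D(2). By Lemma 3, $S$ is non-trivial. By Lemma 2(c), $M$ is locally isomorphic to $M_S$. Local homogeneity and the uniqueness just proved show that the same $S$ serves at every point. ∎

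*Proof of Corollary B.* If $\dim S\le2$, then $A$ is a multiple of $I$. By Lemma 2(a), $A=0$ or $A=I$, so $S$ is trivial. This recovers [BGGG, Theorem 5].

Now let $n\ge3$. By scaling we may take $\lambda=-1$. Choose a unit vector $b\in\mathbb R^{n-1}$ and put $s=\sum b_j$. The metric $dt^2+\sum e^{2b_jt}dx_j^2$ is left-invariant on $\mathbb R\ltimes\mathbb R^{n-1}$, with
$$\operatorname{Ric}=\operatorname{diag}(-1,-sb_1,\dots,-sb_{n-1}).$$
So $A=\operatorname{diag}(0,1-sb_1,\dots,1-sb_{n-1})$, which is a derivation. Formula (2) becomes
$$g=2\,du\,dv+dt^2+\sum_{j=1}^{n-1}u^{2(1-sb_j)}e^{2b_jt}dx_j^2,\qquad f=-uv. \tag{13}$$
The scalar curvature is $-1-s^2$, and it takes every value in $[-n,-1]$ as $b$ varies. A rigid soliton with $\lambda=-1$ has integer scalar curvature. The corollary follows. ∎

**Dimension five.** Up to isometry and scaling, the non-flat three-dimensional solvsolitons are the Heisenberg group and the groups just described with $n=3$ [L]. So, up to scaling, the non-rigid five-dimensional solitons are (13) with $n=3$ and $b_1b_2(b_1-b_2)\neq0$, together with
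$$g=2\,du\,dv+u^{4/3}(dx^2+dy^2)+u^{8/3}(dz-x\,dy)^2,\qquad f=-\tfrac32uv. \tag{14}$$

**The role of the signature.** The computations of §3.1 and Lemma 2 also hold for indefinite $h$. In (14), change the sign of the last term of $g$ and the sign of $f$. The result is a non-rigid homogeneous *shrinking* soliton of index two. So Theorem A(1) does not extend to index two.

**The Ricci spectrum.** By (6), the Ricci operator of $M_S$ is diagonalizable. Its eigenvalues are $0,0$ and those of $S$. For (14) they are $0,0,-\frac12,-\frac12,\frac12$, while $\lambda=-\frac32$. This contradicts the assertion in [BGGG, Theorem 4(3)] that the spectrum is $\{0,\lambda\}$.

The proof there computes $\rho(F_i,F_i)$ as a trace over only $n+1$ vectors: a frame $F_1,\dots,F_n$ of $\{U,\xi\}^\perp$ and a unit vector $V$ proportional to $\xi$. It omits the unit vector $W\perp V$ in $\operatorname{span}\{U,\xi\}$. We have $W\equiv\pm V$ modulo $U$, and $g(W,W)=-g(V,V)$. Since $U$ is parallel, the omitted term exactly cancels the $V$-term, from which the restriction on the eigenvalues was derived.

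## 6. Steady solitons in dimension three: proof of Theorem E

Let $\lambda=0$ and $\dim M=3$. Assume $M$ is not flat, so $\rho\ne0$. As in Section 2, $\operatorname{Ric}\xi=0$ and $g(\xi,\xi)$ is constant. Also $\Delta f=-\tau$ is constant. Bochner's formula for $f$ therefore gives
$$\operatorname{tr}\operatorname{Ric}^2=0. \tag{15}$$
A non-null parallel field would split $M$ locally as a line times a surface, and (15) would make $M$ flat. So there is at most one local parallel field up to scale, and it is null.

### Case 1: there is a parallel null field

In the standard Walker coordinates (see [BGGG, §1]),
$$g=2\,du\,dv+dx^2+\varphi(x,u)\,du^2,\qquad\rho=-\tfrac12\varphi_{xx}\,du^2 .$$
Put $w=\log|\varphi_{xx}|$. Then $\nabla\rho=dw\otimes\rho$, so $dw$ is invariant. Its squared norm $w_x^2$ is constant, so $w=bx+w_0(u)$ for a constant $b$.

The substitution $x\mapsto x+y(u)$, $v\mapsto v-y'(u)x+z(u)$ preserves the form of $g$. It replaces $\varphi$ by
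$$\varphi(x+y,u)-2y''x+(y')^2+2z'.$$

If $b=0$, such a substitution gives $\varphi=a(u)x^2$. The invariant tensors $dw\otimes dw$ and $\rho$ are proportional, so $(a')^2/a^3$ is constant. Hence $|a|^{-1/2}$ is affine in $u$. After an affine change of $u$ and a rescaling of $v$, we obtain the metrics of family 1.

If $b\ne0$, such a substitution gives $\varphi=\pm e^{bx}+\beta(u)x$. The invariant tensor $\operatorname{Hess}w=\frac b2\varphi_x\,du^2$ is proportional to $\rho$. So $\varphi_x/\varphi_{xx}$ is constant, which forces $\beta=0$. These are the metrics of family 2.

The stated potentials solve (1), because $\operatorname{Hess}u=0$ and $\operatorname{Hess}x=\frac12\varphi_x\,du^2$. Two potentials differ by a function with parallel gradient, that is, by an affine function of $u$.

### Case 2: there is no non-zero parallel field

For every Killing field $X$, the field $[X,\xi]=\nabla(Xf)$ is parallel, hence zero. So $\xi$ is invariant. It vanishes nowhere, since $\rho\neq0$.

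*The field $\xi$ is not null.* Suppose that it is. By (15), $\operatorname{Ric}$ induces zero on the line $\xi^\perp/\mathbb R\xi$. Hence
$$\operatorname{Hess}f=df\otimes\omega+\omega\otimes df$$
for a unique one-form $\omega$. This form is invariant and satisfies $\omega(\xi)=0$.

If $\omega=\frac k2df$, then $k$ is constant and $e^{-kf}\xi$ is parallel, which is excluded. So $W=\omega^\sharp$ has constant squared length $m>0$. Choose $Z$ with $df(Z)=1$ and $\omega(Z)=0$. Then $\nabla_W\xi=m\xi$ and $\nabla_Z\xi=W$, so
$$g(R(W,Z)\xi,W)=(\nabla_W\operatorname{Hess}f)(Z,W)-(\nabla_Z\operatorname{Hess}f)(W,W)=m^2-2m^2\ne0.$$
But in dimension three $R$ is determined by $\rho$. Since $\tau=0$, $\rho(\xi,\cdot)=0$ and $\rho(W,W)=g(W,\xi)=0$, this component of $R$ vanishes. This is a contradiction.

*The field $\xi$ is spacelike.* The Ricci operator preserves $\xi^\perp$ and is non-zero there. By (15), $\xi^\perp$ cannot be definite.

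We can therefore write $g=dx^2+h_x$ and $f=cx$, where $c>0$, the $h_x$ are Lorentzian metrics on a surface, and the given point has $x=0$. Put $B=\frac12h_x^{-1}\partial_xh_x$. Equation (1) gives $\operatorname{Ric}=-cB$ on $\xi^\perp$. So $s=\operatorname{tr}B$ is constant and $\operatorname{tr}B^2=0$.

Let $\kappa$ be the Gauss curvature of $h_x$. The Gauss and Riccati equations give $\operatorname{Ric}|_{\xi^\perp}=\kappa I-\partial_xB-sB$. Together with the Codazzi equation, this yields
$$\partial_xB=\kappa I+(c-s)B,\qquad\operatorname{div}B=0. \tag{16}$$
Taking the trace of the first equation, and its trace against $B$, gives
$$2\kappa+(c-s)s=0,\qquad \kappa s=0.$$
Hence $\kappa=0$ and $s\in\{0,c\}$.

Choose coordinates with $h_0=2\,dy\,dz$, and let $B_0=B|_{x=0}$. The conditions $\operatorname{div}B_0=0$ and $\operatorname{tr}B_0^2=0$ say that
$$B_0=\begin{pmatrix}s/2&\beta(z)\\ \alpha(y)&s/2\end{pmatrix},\qquad\alpha(y)\beta(z)=-s^2/4 .$$

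If $s=0$, we may assume locally that $\alpha\neq0$ and $\beta=0$. Then $B=e^{cx}B_0$ and $h_x=2\,dy\,dz+\frac2c(e^{cx}-1)\alpha(y)\,dy^2$. The field $\partial_z=\nabla y$ is both Killing and a gradient. So it is parallel, which is excluded.

If $s=c$, then $\alpha$ and $\beta$ are constants of opposite sign. After a boost, and an exchange of $y$ and $z$ if needed, $\alpha=-\beta=c/2$. By (16), $B=B_0$ for all $x$. So $h_x=h_0(e^{2xB_0}\cdot,\cdot)$, which is family 3.

### The converse

Family 3 satisfies (16) and $\rho(\partial_x,\partial_x)=-\operatorname{tr}B_0^2=0$, so it satisfies (1). It is homogeneous under the maps $(x,\zeta)\mapsto(x+t,\ e^{-tB_0}\zeta+\zeta_0)$, where $\zeta=(y,z)$.

Family 2 is homogeneous under translations in $u$ and $v$ and the maps $(u,v,x)\mapsto(e^{-bt/2}u,\ e^{bt/2}v,\ x+t)$.

In family 1, the substitutions of Case 1 with $y''=ay$ and $2z'=-ay^2-(y')^2$ are isometries. They act transitively on each level set of $u$. A Killing field transverse to these level sets is $\partial_u$ if $a=\pm1$, and $u\partial_u-v\partial_v$ if $a=k/u^2$. ∎
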